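\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cited}{Proposition}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\pl}{{\oplus}}
\newcommand{\mi}{{\ominus}}

\title{Ising model on random triangulations of the disk:\\ interface length and local limit at arbitrary boundary ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Boltzmann triangulations with Ising spins on the faces and a Dobrushin boundary made of two arcs of lengths $p$ and $q$. The first part of the paper concerns the critical temperature. We cut the triangulation along its leftmost interface and find the asymptotic probability that this interface has exactly $\ell$ edges, when $p$, $q$ and $\ell$ tend to infinity in any manner. This gives the scaling limit conjectured by Chen and Turunen, with the explicit scale factor $(5\sqrt7-7)/14$. The second part concerns all ferromagnetic temperatures. We obtain the asymptotics of the partition function and the local convergence of the triangulation when $p,q\to\infty$ at any relative speed, which proves another conjecture of the same authors.
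\end{abstract}

\tableofcontents

\section{Introduction}

A critical spin system changes the geometry of the random planar map on which it lives. The basic example is the Ising model, solved on random lattices by Kazakov and Boulatov \cite{Kaz,BK} and treated combinatorially by Bernardi and Bousquet-M\'elou \cite{BBM}.

Chen and Turunen \cite{CT20} studied the critical model on triangulations of the disk with a Dobrushin boundary. They constructed its local limit when the two boundary arcs tend to infinity one after the other, and conjectured that their relative speed plays no role. In \cite{CT23} they treated all ferromagnetic temperatures, as well as arcs of comparable lengths. Both papers give the scaling limit of a hitting time of the peeling process and leave open that of the interface length itself. Here we remove the restriction on the relative speed, and we determine the asymptotic law of the interface length.

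We first fix the notation. Throughout, ``$p,q\to\infty$'' means only that $\min(p,q)\to\infty$, and similarly for three indices.

\paragraph{Ising-triangulations of the $(p,q)$-gon.}
Maps are planar and rooted, and may have loops and multiple edges. A \emph{triangulation of a polygon} has triangular internal faces and an external face with a simple contour. The map reduced to one edge joining two vertices counts as a triangulation of the $2$-gon. We put a spin $\pl$ or $\mi$ on each internal face and on the outer side of each boundary edge. The weight of the result is the product of a factor $t$ per internal face and a factor $\nu$ per edge with equal spins on its two sides.

In a triangulation of the \emph{$(p,q)$-gon}, the boundary spins read $\pl^p\mi^q$ counter-clockwise from the origin $\rho$. For $p,q\ge1$, the two arcs meet at $\rho$ and at a second vertex $\rho^\dagger$. Let $z_{p,q}=z_{q,p}$ be the total weight of these triangulations, with $z_{0,0}=1$. We always take $\nu>1$ and $t=t_c(\nu)$, the largest value for which the $z_{p,q}$ are finite. Normalizing the weights gives the Boltzmann law $\PP_{p,q}$. The critical temperature corresponds to $\nu_c=1+2\sqrt7$.

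\begin{cited}[{\cite[Theorem 1]{CT20}, \cite[Theorem 2]{CT23}}]\label{A}
For each $\nu>1$ there are positive constants $u_c$, $\mathsf a_p$ $(p\ge0)$ and $\mathsf b$ such that $w_{p,q}:=u_c^{p+q}z_{p,q}$ satisfies
\[
w_{p,q}\underset{q\to\infty}\sim \mathsf a_p\,q^{-\alpha},
\qquad
\mathsf a_p\underset{p\to\infty}\sim \mathsf b\,p^{-\alpha'}.
\]
Here $(\alpha,\alpha')$ equals $(\frac52,0)$, $(\frac73,\frac43)$ or $(\frac52,\frac52)$ according as $\nu<\nu_c$, $\nu=\nu_c$ or $\nu>\nu_c$. At $\nu_c$ one has $\mathsf b=\frac{81}{80}(\frac32)^{2/3}\,\Gamma(-\frac43)^{-2}$.
\end{cited}

Define
\[
I(p,q)=\int_0^\infty\frac{ds}{(p+s)^{7/3}(q+s)^{7/3}},
\qquad
\Phi(p,q)=\begin{cases}
(1+p+q)^{-5/2}&\text{if }\nu<\nu_c,\\
I(1+p,1+q)&\text{if }\nu=\nu_c,\\
(1+p)^{-5/2}(1+q)^{-5/2}&\text{if }\nu>\nu_c.
\end{cases}
\]

\begin{theorem}[Uniform asymptotics of $z_{p,q}$]\label{thm:z}
For every $\nu>1$ there is a constant $C(\nu)>0$ such that
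\[
z_{p,q}\sim C(\nu)\,u_c^{-p-q}\,\Phi(p,q)\qquad\text{as }p,q\to\infty .
\]
We have $C(\nu_c)=\frac43\mathsf b$, and $C(\nu)=\mathsf b$ for $\nu\neq\nu_c$. Moreover, $w_{p,q}/\Phi(p,q)$ is bounded away from $0$ and $\infty$ over all $p,q\ge0$.
\end{theorem}

\begin{remark}
(i) When $q/p$ stays in a compact subset of $(0,\infty)$, this equivalent was obtained in \cite{CT23}, together with an error term. Our method gives no error term.

(ii) It suffices to prove that $w_{p,q}/\Phi(p,q)$ has a finite limit as $p,q\to\infty$. Indeed, Proposition~\ref{A} gives positive limits along every row and column, and identifies the joint limit with the iterated one.
\end{remark}

\paragraph{The leftmost interface and its length.}
Let $p,q\ge1$. Draw an auxiliary edge $e_0$ from $\rho^\dagger$ to $\rho$ in the external face, and give each of the two new faces the spin of its boundary arc. Orient every edge separating different spins so that $\mi$ is on its left. Around a vertex seeing both spins, each maximal sector of $\mi$ corners lies between an incoming edge and an outgoing edge. We call the latter the \emph{successor} of the former.

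The successive successors of $e_0$ form a cycle $(e_0,e_1,\dots,e_\eta)$. The path $(e_1,\dots,e_\eta)$ is the \emph{leftmost interface}, and $\eta$ is its length. It separates the edge-connected cluster of the $\mi$ arc from the vertex-connected cluster of the $\pl$ arc, as in \cite[Section 6]{CT20}. It may visit a vertex several times.

Let $\PP_{p,\infty}$ be the local limit of $\PP_{p,q}$ as $q\to\infty$ (see Proposition~\ref{B} below). Consider the probability densities on $[0,\infty)$
\[
D_{p,q}(s)=\frac{(p+s)^{-7/3}(q+s)^{-7/3}}{I(p,q)},
\qquad
D_{p,\infty}(s)=\frac43\,p^{4/3}(p+s)^{-7/3}.
\]

\begin{theorem}[Length of the interface]\label{thm:eta}
Let $\nu=\nu_c$ and $\kappa=\frac{5\sqrt7-7}{14}$. In the following statements, $C$ is a constant and the value $q=\infty$ is allowed.
\begin{enumerate}
\item[(1)] We have $\PP_{p,q}(\eta=\ell)\le C\,D_{p,q}(\kappa\ell)$ for all $p,q,\ell\ge1$, and
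\[
\PP_{p,q}(\eta=\ell)\sim\kappa\,D_{p,q}(\kappa\ell)\qquad\text{as }p,q,\ell\to\infty .
\]
\item[(2)] As $p,q\to\infty$,
\[
\sup_{s\ge0}\Big|\PP_{p,q}(\kappa\eta>s)-\int_s^\infty D_{p,q}(r)\,dr\Big|\longrightarrow0.
\]
In particular, $\PP_{p,q}(\eta>xp)$ tends to $(1+\kappa x)^{-11/3}$ if $q/p\to1$, and to $(1+\kappa x)^{-4/3}$ if $q/p\to\infty$.
\item[(3)] We have $\mathbb E_{p,q}[\eta]\le C\min(p,q)$ for all $p,q\ge1$.
\end{enumerate}
\end{theorem}

For $q=\infty$, a limit of the form (2) is announced without proof in \cite[Section 6]{CT20}, under a summability hypothesis on $\mathbb E_{1,k}[\eta]$ and $\mathbb E_{k,1}[\eta]$. By (3), these expectations are in fact bounded. For comparable $p$ and $q$, (2) is the limit law conjectured in \cite[Section 1]{CT23}. The scale factor is written there as $\mu/E$, where $\mu=1/(4\sqrt7)$ and $E$ is an unknown constant, described as a mean number of interface edges per peeling step. The conjectured law thus holds with
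\[
E=\frac{5+\sqrt7}{36}.
\]
We find this value by enumeration, and neither use nor prove its description in terms of one peeling step.

\paragraph{Local limits.}
The ball of radius $r\ge1$ consists of the internal faces having a vertex within distance $r-1$ of $\rho$, together with the spins of these faces and of the boundary edges that they contain. Local convergence in distribution means that, for each $r$, the probability of each possible ball converges.

\begin{cited}[\cite{CT20} for $\nu=\nu_c$, \cite{CT23} in general]\label{B}
For every $\nu>1$ there are probability measures $\PP_{p,\infty}$ and $\PP_\infty$ on infinite Ising-triangulations such that, locally in distribution, $\PP_{p,q}\to\PP_{p,\infty}$ as $q\to\infty$ and $\PP_{p,\infty}\to\PP_\infty$ as $p\to\infty$.
\end{cited}

At $\nu_c$, we also write $\mathrm P_{p,q}$ for the law of the sequence of peeling events defined in \cite[Section 2.2]{CT20}, and $\mathrm P_\infty$ for its iterated limit.

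\begin{theorem}[Local limit at any relative speed]\label{thm:loc}
For every $\nu>1$, we have $\PP_{p,q}\to\PP_\infty$ locally in distribution whenever $p,q\to\infty$. At $\nu=\nu_c$, we also have $\mathrm P_{p,q}\to\mathrm P_\infty$ weakly.
\end{theorem}

The case $\nu=\nu_c$ is the conjecture of \cite[Section 1]{CT20}. The local convergence was proved in \cite{CT23} when $q/p$ is bounded away from $0$ and $\infty$.

\paragraph{Related works.}
When the spins are on the vertices, the interface is a simple curve. For that model, Turunen \cite{T} proved the analogue of Theorem~\ref{thm:eta}(2) for comparable arcs and for $q=\infty$. Albenque, M\'enard and Schaeffer \cite{AMS} constructed its local limit without boundary, and Albenque and M\'enard \cite{AM} found the perimeter and volume exponents of its clusters.

Cutting a decorated map along an interface is a classical idea, used for loop models in \cite{BBG} and for percolation in \cite{CK,BCM}. In our setting the two sides are of different natures, and the requirement of a simple boundary couples them. Our treatment of heavy-tailed double sequences follows the one-dimensional theory of Chover, Ney and Wainger \cite{CNW}. Lemma~\ref{lem:lld} is essentially Doney's local large deviation theorem \cite{Don}, and Lemma~\ref{lem:right} is close in spirit to \cite{DVW}. In Section~\ref{sec:local} we remove the $\mi$ spins of a boundary condition one at a time. This is a standard use of the loop equations of the two-matrix model \cite[Chapter 8]{Eyn}, and a recursion on boundary words also appears in \cite{AMS}.

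\paragraph{Outline.}
Section~\ref{sec:cut} gives an exact formula for the law of $\eta$, in which the right side of the interface is a random walk and the left side is a chain of beads. Section~\ref{sec:length} extracts its asymptotics, which proves Theorem~\ref{thm:eta} and the critical case of Theorem~\ref{thm:z}. Section~\ref{sec:off} proves the other cases of Theorem~\ref{thm:z}, and Section~\ref{sec:local} deduces Theorem~\ref{thm:loc}. A random walk estimate is proved in Appendix~\ref{sec:app}.

\section{Cutting along the leftmost interface}\label{sec:cut}

Let $Z(u,v)=\sum_{p,q\ge0} z_{p,q}u^pv^q$ and $Z_k(u)=[v^k]Z(u,v)$. Write $z_k=z_{k,0}$ and $w_k=w_{k,0}$, and set
\[
F(u)=\frac{Z_0(u)}u,\qquad B(u)=u+tF(u)^2 .
\]
In this section and the next, $\nu=\nu_c$. The values of $t_c$ and $u_c$ given in \cite{CT20} satisfy $u_c^2=\frac9{40(7+\sqrt7)}$ and $t=\frac{100}{27}u_c^3$. With $h=1-H$, the rational parametrization of $Z_0$ in \cite[Section 3.3]{CT20} becomes
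\begin{equation}\label{eq:param}
u=u_c\Big(1-\frac23h^3-\frac13h^4\Big),\qquad
F(u)=\frac3{10u_c}\Big(2+\sqrt7+\frac{h^3}{1-h}\Big),\qquad 0\le h<1.
\end{equation}
Thus $F$ is a decreasing bijection from $(0,u_c]$ onto $[F_c,\infty)$, where $F_c=F(u_c)$. With $B_c=B(u_c)$, a direct computation gives
\begin{equation}\label{eq:const}
\begin{gathered}
B_c=\frac{14+4\sqrt7}3\,u_c,\qquad B'(u_c)=-(1+\sqrt7),\qquad -\frac{u_cB'(u_c)}{B_c}=\kappa,\\
F_c=(\nu+1)B_c,\qquad F'(u_c)=-\frac9{20u_c^2}=(\nu-1)B'(u_c).
\end{gathered}
\end{equation}

\subsection{Left and right pieces}

A \emph{piece} is a map whose internal faces are triangles carrying spins, and whose external contour, which need not be simple, is divided by two corners into a \emph{cut arc} and a \emph{coloured arc}. The edge sides along the coloured arc all carry the same spin. Those along the cut arc carry none. A piece is weighted as before, the edges of the cut arc having weight $1$. An arc is \emph{simple} if its vertices, endpoints included, are distinct.
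\begin{itemize}
\item A \emph{left piece} lies on the left of its oriented cut arc. Its coloured arc is simple and has spin $\mi$. Its cut arc is simple, and every triangle incident to a vertex of the cut arc has spin $\mi$.
\item A \emph{right piece} lies on the right of its oriented cut arc. Its coloured arc is simple and has spin $\pl$. Every edge of the cut arc has spin $\pl$ on its other side.
\end{itemize}
A piece has \emph{size} $(p,\ell)$ if its coloured arc has length $p$ and its cut arc has length $\ell$. We number the vertices along the cut arc from $0$ to $\ell$. In a right piece we call them $\rho_0,\dots,\rho_\ell$; they need not be distinct. The \emph{contact set} of a left piece is the set $\cT$ of $i\in\{1,\dots,\ell-1\}$ such that vertex number $i$ lies on the coloured arc.

\begin{lemma}[Cutting]\label{lem:cut}
Let $p,q,\ell\ge1$. The triangulations of the $(p,q)$-gon with $\eta=\ell$ are in weight-preserving bijection with the pairs made of a left piece of size $(q,\ell)$ and a right piece of size $(p,\ell)$, such that the vertices $\rho_i$, $i\in\cT$, are distinct and do not lie on the $\pl$ arc.
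\end{lemma}

\begin{proof}
The cycle $(e_0,\dots,e_\ell)$ runs along $\ell+1$ disjoint $\mi$ sectors. Duplicate each $e_i$. Move each of these sectors to a new vertex, together with the edges inside it and the left copies of its two bounding edges. The left copies now form a simple cycle, the right copies lie strictly on its right, and the map falls into two parts. Deleting the copies of $e_0$ gives a left piece and a right piece. Their coloured arcs are simple because no vertices have been merged.

Conversely, take a left and a right piece, add a copy of $e_0$ to each, and glue them along the two resulting faces of degree $\ell+1$. One of these faces has a simple contour, so the result is a planar map. In it, the vertices of the right piece remain distinct, and vertex number $i$ of the left piece is inserted into the $i$-th corner along the right cut arc, where it forms a maximal $\mi$ sector. Hence the glued edges form the leftmost interface, and the two operations are inverse to each other. The boundary of the glued map is simple exactly when the stated condition holds. Weights are preserved since interface edges have weight $1$.
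\end{proof}

\subsection{Right pieces and a random walk}

We define a walk $(S_n)$, indexed by $n\in\frac12\mathbb Z_{\ge0}$, whose steps between consecutive integer times are i.i.d.\ and of two kinds.
\begin{itemize}
\item With probability $u_c/B_c$, we set $S_{n+1/2}=S_{n+1}=S_n-1$.
\item For $k_1,k_2\ge0$, with probability $t\,w_{k_1}w_{k_2}/(u_c^2B_c)$, we set $S_{n+1/2}=S_n+1-k_1$ and $S_{n+1}=S_{n+1/2}+1-k_2$.
\end{itemize}
Let $\bP_p$ be its law when $S_0=p$, and let $\xi=S_1-S_0$. Then $\bE[x^{-\xi}]=B(u_cx)/B_c$, so that $\bE[\xi]=\kappa$ by \eqref{eq:const}.

For $\cT\subset\{1,\dots,\ell-1\}$, let $\cG_\ell(\cT)$ be the event that the following three conditions hold, where minima include half-integer times:
\begin{enumerate}
\item[(a)] $S_\ell=0=\min_{[0,\ell]}S$;
\item[(b)] no $i\in\cT$ satisfies $S_i=\min_{[0,i]}S$;
\item[(c)] no pair $i<j$ in $\cT$ satisfies $S_i=S_j=\min_{[i,j]}S$.
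\end{enumerate}

\begin{lemma}\label{lem:walk}
The right pieces of size $(p,\ell)$ in which the vertices $\rho_i$, $i\in\cT$, are distinct and off the $\pl$ arc have total weight $u_c^{-p}B_c^\ell\,\bP_p(\cG_\ell(\cT))$.
\end{lemma}

\begin{proof}
Read the $\pl$ arc from $\rho_\ell$ to $\rho_0$, and remove the first edge of the cut arc. Suppose first that its other side belongs to the $\pl$ arc. Since that arc is simple, this is its last side, and $\rho_0$ is a leaf. Deleting the leaf gives an arbitrary right piece of size $(p-1,\ell-1)$.

Otherwise the other side is a $\pl$ triangle, whose two remaining sides we append to the $\pl$ arc one after the other. An appended side either reaches a vertex outside the current arc, in which case we put $k=0$, or closes a simple loop of length $k\ge1$. Such a loop is a closed portion of the external contour. It therefore bounds a triangulation of the $(k,0)$-gon, attached to the rest at a single vertex. We delete this triangulation and keep that vertex. In both cases the arc stays simple and its length changes by $1-k$.

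This operation is reversible: reattach the two polygons in reverse order, and close the last two $\pl$ sides into a triangle. It has total weight $t\,z_{k_1}z_{k_2}$, and the only constraint on $(k_1,k_2)$ is that the length of the arc stays non-negative.

After $\ell$ removals the whole contour is a simple arc with equal endpoints, so the piece is a single vertex. The successive lengths of the arc thus form a path satisfying (a). The probability of each step is its weight multiplied by $u_c^{-\xi}/B_c$, which accounts for the factor $u_c^{-p}B_c^\ell$.

Finally, after $i$ removals, $\rho_i$ is the end of the arc, at position $S_i$. A vertex keeps its position until the path goes strictly below that position. It is then deleted from the map. Hence $\rho_i$ lies on the original arc if and only if $S_i=\min_{[0,i]}S$. Likewise, $\rho_i=\rho_j$ if and only if $S_i=S_j=\min_{[i,j]}S$.
\end{proof}

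A \emph{bead} is a left piece with $\ell\ge1$ and an empty contact set. Let $\beta_{q,\ell}$ be $u_c^qB_c^\ell$ times the total weight of the beads of size $(q,\ell)$. The two arcs of a left piece are simple and together bound a face. Their common vertices therefore split the piece into a chain of beads, and every chain arises exactly once.

For a sequence $\pi=((q_1,\ell_1),\dots,(q_n,\ell_n))$ of pairs of positive integers, put
\[
\beta_\pi=\prod_i\beta_{q_i,\ell_i},\qquad |\pi|=\sum_i(q_i,\ell_i),\qquad \cT_\pi=\{\ell_1+\dots+\ell_i:1\le i<n\}.
\]
Lemmas~\ref{lem:cut} and~\ref{lem:walk} give the exact formula
\begin{equation}\label{eq:exact}
w_{p,q}\,\PP_{p,q}(\eta=\ell)=\sum_{|\pi|=(q,\ell)}\beta_\pi\;\bP_p\big(\cG_\ell(\cT_\pi)\big).
\end{equation}

\subsection{The generating function of beads}

Let $\check z_j$ be the total weight of the triangulations with a monochromatic, not necessarily simple, boundary of length $j$, with $\check z_0=1$. Let $W(y)=\sum_{j\ge0}\check z_jy^{-j-1}$. The pruning identity of \cite[Section 3.2]{CT20} reads $W=y^{-1}Z_0(W)$. All coefficients being non-negative, iteration from $0$ shows that $W(y)$ is the smallest positive solution of this equation. Hence $W$ is finite on $[F_c,\infty)$, where it is the inverse of $F$.

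Put $\chi(y)=y-\nu ty^2-\nu W(y)$, so that $\chi(F(u))=F(u)-\nu B(u)$. This function is concave, and \eqref{eq:const} gives
\begin{equation}\label{eq:chi}
\chi(F_c)=B_c,\qquad \chi'(F_c)=-\frac1{\nu-1}<0 .
\end{equation}
For $0\le s\le B_c$ there is therefore a unique $y_0(s)\ge F_c$ such that $\chi(y_0(s))=s$. Define
\[
\lambda(s)=\frac1{\nu t}-y_0(s),\qquad V(s)=W(y_0(s)),\qquad M(v,v')=\sum_{i,j\ge1}z_{i+j}\,v^iv'^{\,j}.
\]
Note that $V(B_c)=u_c$, and that $M(u_c,u_c)=1+u_c^2F'(u_c)=\frac{11}{20}$.

\begin{proposition}[Enumeration of beads]\label{prop:beads}
The functions $\lambda$ and $V$ are power series with non-negative coefficients. The series $\beta(v,s)=\sum\beta_{q,\ell}(v/u_c)^q(s/B_c)^\ell$ is given by
\begin{equation}\label{eq:beta}
\beta(v,s)=J(v,s)-J(v,0),\qquad J(v,s)=v\lambda(s)+\frac{v^2\,V(s)}{t\,\big(1-M(v,V(s))\big)} .
\end{equation}
Moreover $\beta(u_c,B_c)<1$.
\end{proposition}

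\begin{proof}
Call \emph{generalized left pieces} the objects obtained by dropping the requirement that the $\mi$ arc be simple. Let $L_q(s)$ be the total weight of those whose $\mi$ arc has length $q$, with an extra factor $s$ per edge of the cut arc. Then $L_0=1$.

For $q\ge1$, remove the edge carrying the $\mi$ side next to the start of the cut arc. There are three possibilities for its other side.
\begin{itemize}
\item It is a triangle. This triangle touches the cut arc, so its spin is $\mi$.
\item It belongs to the $\mi$ arc. The edge is then a bridge, and its far end carries an arbitrary map counted by some $\check z_j$, disjoint from the cut arc.
\item It belongs to the cut arc. Since that arc is simple, the edge is its first edge and vertex number $0$ is a leaf.
\end{itemize}
Each removal is reversible, so that
\begin{equation}\label{eq:L}
L_q=\nu t\,L_{q+1}+\nu\sum_{j=0}^{q-2}\check z_j\,L_{q-2-j}+s\,L_{q-1}\qquad(q\ge1).
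\end{equation}
If $0\le s\le B_c$, then $\nu tF_c^2+\nu W(F_c)+s\le F_c$. An induction on the maximal number of edges allowed now gives $L_q(s)\le F_c^q$. Thus $\Lambda(y,s)=\sum_qL_q(s)y^{-q-1}$ is finite for $y>F_c$, and \eqref{eq:L} becomes
\[
(\chi(y)-s)\,\Lambda(y,s)=1-\nu t\,y-\nu t\,L_1(s).
\]
Taking $y=y_0(s)$ with $s<B_c$ shows that $L_1=\lambda$. Hence $\lambda$ has non-negative coefficients, and so do
\begin{equation}\label{eq:theta}
\theta:=\frac1{y_0}=\frac{\nu t}{1-\nu t\lambda}\qquad\text{and}\qquad V=\sum_{j\ge0}\check z_j\,\theta^{j+1}.
\end{equation}
Let $v=W(y)$. Since $y_0-y=F(V)-F(v)=\frac{v-V}{vV}(1-M(v,V))$, we obtain
\begin{equation}\label{eq:invL}
\frac1{\Lambda(y,s)}=\frac{\chi(y)-\chi(y_0)}{\nu t\,(y_0-y)}
=y-\lambda-\frac{v-V}{t\,(y_0-y)}=y-\frac{J(v,s)}v .
\end{equation}

Next, erase the loops of the $\mi$ arc. This decomposes a generalized left piece into a chain of $n\ge0$ beads and, at each vertex of the remaining $\mi$ arc, a possibly trivial map with general $\mi$ boundary. Assign a factor $y^{-1}$ to each of these vertices and to each boundary side of the attached maps. At a vertex off the cut arc, the attached map is arbitrary, and the total contribution is $W(y)=v$. At each of the $n+1$ vertices common to both arcs, the triangles incident to the vertex must have spin $\mi$, and the contribution is $\Lambda(y,0)$. Therefore
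\[
\Lambda(y,s)=\sum_{n\ge0}\Lambda(y,0)^{n+1}\big(\beta(v,s)/v\big)^n ,
\]
that is, $\beta(v,s)/v=1/\Lambda(y,0)-1/\Lambda(y,s)$. With \eqref{eq:invL}, this proves \eqref{eq:beta}.

Finally, let $h\in(0,1)$ be the parameter of $u=V(0)$ in \eqref{eq:param}. By \eqref{eq:invL} and \eqref{eq:const},
\begin{align*}
\beta(u_c,B_c)&=u_c\big(y_0(0)-F_c\big)-\frac{u_c}{tF'(u_c)}-\frac{u_c}t\,\frac{u_c-V(0)}{y_0(0)-F_c}\\
&=\frac3{10}\Big(\frac{h^3}{1-h}+2-(2+h)(1-h)\Big)=\frac3{10}\,\frac h{1-h}.
\end{align*}
Since $\lambda(0)\ge0$, we have $y_0(0)\le1/(\nu t)$. As $\frac{10u_c}{3t}=\nu^2-1$, this gives
\[
\frac{h^3}{1-h}<\nu-2-\sqrt7=\sqrt7-1<\frac{27}{16}.
\]
Hence $h<\frac34$ and $\beta(u_c,B_c)<\frac9{10}$.
\end{proof}

\section{Length of the interface}\label{sec:length}

We now estimate \eqref{eq:exact}. On the left of the interface, a single bead takes almost all the length. On the right, the walk follows its drift and then makes one large jump just before time $\ell$. The two sides therefore interact only near the ends of the interface. From now on, $C$ denotes a constant which may change from line to line.

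\subsection{Heavy-tailed arrays}

Let $\cS$ be the set of non-negative arrays $f=(f_{p,\ell})_{p,\ell\ge0}$ such that $f_{p,\ell}\le C(1+p+\ell)^{-7/3}$ and such that
\[
c(f):=\lim_{p,\ell\to\infty}(p+\kappa\ell)^{7/3}f_{p,\ell}
\]
exists. The total mass $|f|=\sum f_{p,\ell}$ is finite because $7/3>2$. We multiply arrays as we do their generating series.

\begin{lemma}\label{lem:S}
If $f,g\in\cS$, then $fg\in\cS$ and $c(fg)=c(f)|g|+|f|c(g)$. If $\Psi$ is a power series with non-negative coefficients and radius of convergence larger than $|f|$, then $\Psi(f)\in\cS$ and $c(\Psi(f))=\Psi'(|f|)\,c(f)$.
\end{lemma}

\begin{proof}
In $(fg)_{p,\ell}=\sum f_{i,j}\,g_{p-i,\ell-j}$, the terms with $i+j\le(p+\ell)/2$ are at most $Cf_{i,j}(1+p+\ell)^{-7/3}$. The other terms satisfy the symmetric bound. The first claim follows by dominated convergence.

In a product of $n$ factors, one index $(i,j)$ has $1+i+j\ge(1+p+\ell)/n$. Hence $(f^n)_{p,\ell}\le Cn^{10/3}|f|^{n-1}(1+p+\ell)^{-7/3}$. Since $c(f^n)=n|f|^{n-1}c(f)$, dominated convergence in $n$ gives the second claim.
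\end{proof}

The proof of the next lemma is in Appendix~\ref{sec:app}.

\begin{lemma}[Local large deviations]\label{lem:lld}
Let $\Sigma_n$ be the sum of $n$ independent copies of an integer-valued variable $\zeta$, which is bounded below and satisfies $\bP(\zeta=k)=O(k^{-7/3})$. Fix $\epsilon>0$, and consider the pairs $(n,k)$ with $n\ge1$ and $d:=k-n\bE[\zeta]\ge\epsilon n$. Then $\bP(\Sigma_n=k)\le Cnd^{-7/3}$. If $\bP(\zeta=k)\sim ck^{-7/3}$ with $c>0$, then $\bP(\Sigma_n=k)\sim cnd^{-7/3}$ as $n\to\infty$, uniformly in $k$.
\end{lemma}

\subsection{Asymptotics of the beads}

\begin{lemma}\label{lem:V}
The coefficients of $s^\ell$ in $\lambda(B_cs)$ and $V(B_cs)$ are $O(\ell^{-7/3})$. The series $V(B_cs)/u_c$ is the generating function of a random variable $\zeta$ with $\bP(\zeta=1)>0$ and $\bE[\zeta]=1/\kappa$.
\end{lemma}

\begin{proof}
The single edge is a left piece, so $[s]\lambda>0$. By \eqref{eq:theta}, the first two coefficients of $\theta$ and of $V$ are positive. Differentiating $s=F(V)-\nu B(V)$ and using \eqref{eq:const} gives $V'(B_c)=-1/B'(u_c)$. This proves the second assertion.

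The equation $\chi(y_0)=s$ can be written $\theta=\Psi(s,\theta)$, where
\[
\Psi(s,\theta)=\nu t+s\theta^2+\nu\sum_{j\ge0}\check z_j\theta^{j+3}.
\]
By \eqref{eq:chi}, $\partial_\theta\Psi(B_c,1/F_c)=1+\chi'(F_c)<1$. If $|s|=B_c$ and $s\ne B_c$, then $|\theta(s)|<1/F_c$. Hence $\Psi$ is analytic at $(s,\theta(s))$, and $|\partial_\theta\Psi|<1$ there. By the implicit function theorem, $\theta$ extends analytically near $s$, and so do $\lambda$ and $V$.

Near $s=B_c$, parametrize $u=V(s)$ by \eqref{eq:param}. Then $s$, $V$ and $\lambda$ are rational functions of $h$, each of the form $a+a'h^3+O(h^4)$, with $a'<0$ in the case of $s$. So $V$ and $\lambda$ extend to a slit neighbourhood of $B_c$, where each is an affine function of $s$ plus $O(|B_c-s|^{4/3})$. The transfer theorem \cite[Theorem VI.3]{FS} gives the first assertion.
\end{proof}

\begin{lemma}\label{lem:left}
The array $\beta=(\beta_{q,\ell})$ belongs to $\cS$, with $c(\beta)>0$ and $|\beta|<1$.
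\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the random walk whose steps have the law of $\zeta$ in Lemma~\ref{lem:V}. In the variables $v/u_c$ and $s/B_c$, the series $M(v,V(s))$ has coefficients
\[
m_{q,\ell}=\sum_{n\ge1}w_{q+n}\,\bP(\Sigma_n=\ell)\qquad(q\ge1,\ \ell\ge0),
\]
and total mass $11/20$. Recall that $w_k\sim\mathsf a_0k^{-7/3}$. By Lemma~\ref{lem:lld}, the terms with $n\le\kappa\ell/2$ contribute at most
\[
C\ell^{-7/3}\sum_{n\le\kappa\ell/2}n\,(q+n)^{-7/3}\le C\min(q,\ell)^{-1/3}(q+\ell)^{-7/3}.
\]

In the other terms, $w_{q+n}\le C(q+\ell)^{-7/3}$. By the renewal theorem, $\sum_n\bP(\Sigma_n=\ell)$ is bounded and tends to $\kappa$. For $\epsilon>0$, the part of this sum with $|n-\kappa\ell|>\epsilon\ell$ is at most
\[
\bP(\zeta\ge1)^{-1}\,\bP\big(\Sigma_n=\ell\text{ for some $n$ with }|n-\kappa\ell|>\epsilon\ell\big),
\]
which tends to $0$ by the strong law of large numbers. Hence $m\in\cS$ and $c(m)=\kappa\mathsf a_0>0$.

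By Lemma~\ref{lem:V}, the arrays of $v\lambda(s)$ and $v^2V(s)$ are in $\cS$, with limit $0$. The result now follows from Proposition~\ref{prop:beads} and Lemma~\ref{lem:S}.
\end{proof}

\subsection{The large jump of the walk}

For $k\ge2$ we have
\[
\bP(\xi=-k)=\frac t{u_c^2B_c}\sum_{k_1+k_2=k+2}w_{k_1}w_{k_2}\ \underset{k\to\infty}\sim\ c_\xi\,k^{-7/3},
\qquad c_\xi=\frac{2t\,\mathsf a_0Z_0(u_c)}{u_c^2B_c}.
\]
Given $\xi=-k$, the probability that $k_2=0$ tends to $1/(2Z_0(u_c))<1$.

\begin{lemma}\label{lem:right}
We have $\bP_p(\cG_\ell(\cT))\le C(p+\ell)^{-7/3}$ for all $p,\ell\ge1$ and all $\cT$. If $\cT_1,\cT_2$ are fixed finite sets of positive integers, then the limit
\[
\gamma(\cT_1,\cT_2)=\lim_{p,\ell\to\infty}(p+\kappa\ell)^{7/3}\;\bP_p\big(\cG_\ell(\cT_1\cup(\ell-\cT_2))\big)
\]
exists. Moreover $\gamma(\emptyset,\emptyset)>0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that $S_\ell=0$ and $S_i\ge0$ at all \emph{integer} times $i\le\ell$. It contains every $\cG_\ell(\cT)$. Put $g_{p,\ell}=\bP_p(\Omega)$ for $p,\ell\ge0$. By time reversal, $g_{p,\ell}=\bP(\Sigma_1,\dots,\Sigma_\ell\ge0,\ \Sigma_\ell=p)$, where $\Sigma$ starts from $0$ and has steps distributed as $-\xi$.

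The Spitzer--Baxter identity \cite[Section XVIII.3]{Fel} states that $g=\exp(f)$, where $f_{p,0}=0$ and $f_{p,\ell}=\ell^{-1}\bP(\Sigma_\ell=p)$ for $p\ge0$, $\ell\ge1$. By Lemma~\ref{lem:lld}, $f\in\cS$ and $c(f)=c_\xi$. Lemma~\ref{lem:S} then gives
\begin{equation}\label{eq:g}
g\in\cS,\qquad c(g)=c_\xi\,|g| .
\end{equation}
This proves the upper bound.

Fix $m,j\ge0$ and put $n=\ell-j-1$. Define
\[
\mathcal N=\Big\{\min_{[0,n]}S>p/2,\ \ |S_n-p-\kappa\ell|\le\ell^{4/5}\Big\},
\qquad \Omega_{m,j}=\mathcal N\cap\{S_{n+1}=m\}\cap\Omega .
\]
The drift is positive and $\bE|\xi|^{5/4}<\infty$, so the Marcinkiewicz--Zygmund law of large numbers gives $\bP_p(\mathcal N)\to1$ as $p,\ell\to\infty$. Uniformly over the paths in $\mathcal N$, the next step lands at $m$ with probability equivalent to $c_\xi(p+\kappa\ell)^{-7/3}$. Therefore
\[
(p+\kappa\ell)^{7/3}\,\bP_p(\Omega_{m,j})\longrightarrow c_\xi\,g_{m,j}.
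\]
Any finitely many of these events are disjoint for large $p$, since $n+1$ is then the first integer time at which $S\le p/2$. By \eqref{eq:g}, the above limits add up to $c(g)$. Hence
\begin{equation}\label{eq:exhaust}
\lim_{R\to\infty}\ \limsup_{p,\ell\to\infty}\ (p+\kappa\ell)^{7/3}\,\bP_p\Big(\Omega\setminus\bigcup_{m,j\le R}\Omega_{m,j}\Big)=0 .
\end{equation}
It remains to show that, when $g_{m,j}>0$, the conditional probability of $\cG:=\cG_\ell(\cT_1\cup(\ell-\cT_2))$ given $\Omega_{m,j}$ converges.

Choose an integer $K$ larger than all the elements of $\cT_1\cup\cT_2$. The walk rises by at most $1$ per half-step. So, on $\Omega_{m,j}$ and for large $p$ and $\ell$, its values lie
\begin{itemize}
\item in $(p/2,\,p+2K]$ during the time window $[0,K]$;
\item above $p+2K$ during $[n-K,n]$;
\item below $p/2$ during $[n+1,\ell]$.
\end{itemize}
Times in different windows cannot violate (c), and times in the second window cannot violate (b). The value $S_{n+1/2}=m-1+k_2$ affects (a) and (b) only through the indicator of $\{k_2=0\}$. Thus $\cG$ is a fixed function of four objects: the first $K$ steps, the $K$ steps before time $n$, this indicator, and the last $j$ steps.

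Given $\Omega_{m,j}$, the law of the first $n$ steps is within $o(1)$ of the unconditioned law in total variation, by the uniform estimate above. The law of the indicator given these steps converges uniformly. The last $j$ steps are independent of the rest and have a fixed law. So the four objects converge jointly in total variation, and $\gamma(\cT_1,\cT_2)$ exists.

Finally, $\cG_\ell(\emptyset)$ occurs on $\Omega_{0,0}$ whenever $k_2\ge1$. Hence $\gamma(\emptyset,\emptyset)>0$.
\end{proof}

\subsection{Gluing the two sides}

\begin{proposition}\label{prop:three}
There is a constant $C_*>0$ such that
\[
w_{p,q}\,\PP_{p,q}(\eta=\ell)\sim C_*\,(p+\kappa\ell)^{-7/3}(q+\kappa\ell)^{-7/3}\qquad\text{as }p,q,\ell\to\infty .
\]
The ratio of the left side to the right side is bounded over $p,q,\ell\ge1$.
\end{proposition}

\begin{proof}
The sum $\sum_{|\pi|=(q,\ell)}\beta_\pi$ is the $(q,\ell)$ entry of the array $1/(1-\beta)$. By Lemmas~\ref{lem:S} and~\ref{lem:left}, this array is in $\cS$, with limit $c(\beta)/(1-|\beta|)^2$. Together with \eqref{eq:exact} and Lemma~\ref{lem:right}, this gives the bound.

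Fix two possibly empty sequences $\pi_1,\pi_2$. For large $q$ and $\ell$, there is a unique $\pi$ with $|\pi|=(q,\ell)$ which consists of $\pi_1$, one further term, and $\pi_2$. It satisfies
\[
(q+\kappa\ell)^{7/3}\beta_\pi\longrightarrow c(\beta)\,\beta_{\pi_1}\beta_{\pi_2}
\qquad\text{and}\qquad \cT_\pi=\cT_1\cup(\ell-\cT_2),
\]
where $\cT_1=\cT_1(\pi_1)$ and $\cT_2=\cT_2(\pi_2)$ are fixed finite sets. Different pairs $(\pi_1,\pi_2)$ eventually give different sequences $\pi$.

These limits add up to $c(\beta)/(1-|\beta|)^2$. So, for any $\epsilon>0$, finitely many pairs account for all sequences $\pi$, except for a set of total weight at most $\epsilon(q+\kappa\ell)^{-7/3}$ when $q$ and $\ell$ are large. In \eqref{eq:exact}, we apply the uniform bound of Lemma~\ref{lem:right} to this exceptional set, and its limit to the other terms. This gives the equivalent, with
\[
C_*=c(\beta)\sum_{\pi_1,\pi_2}\beta_{\pi_1}\beta_{\pi_2}\,\gamma\big(\cT_1(\pi_1),\cT_2(\pi_2)\big)\ \ge\ c(\beta)\,\gamma(\emptyset,\emptyset)>0.\qedhere
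\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z} for $\nu=\nu_c$]
For $1\le p\le q$, the integral $I(p,q)$ lies between two constant multiples of $p^{-4/3}q^{-7/3}$. In particular, $(pq)^{-7/3}=o(I(p,q))$ as $p,q\to\infty$. By monotonicity,
\[
\kappa\sum_{\ell\ge1}(p+\kappa\ell)^{-7/3}(q+\kappa\ell)^{-7/3}=I(p,q)+O\big((pq)^{-7/3}\big),
\]
and any fixed number of terms is negligible. Summing Proposition~\ref{prop:three} over $\ell$ gives $w_{p,q}\sim\kappa^{-1}C_*I(p,q)\sim\kappa^{-1}C_*\Phi(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
For finite $q$, part (1) follows by dividing Proposition~\ref{prop:three} by $w_{p,q}$, and using the equivalent just obtained and the lower bound in Theorem~\ref{thm:z}. The event $\{\eta=\ell\}$ depends only on the ball of radius $\ell+1$, so we may let $q\to\infty$ in these estimates. By dominated convergence, $\eta$ is finite almost surely under $\PP_{p,\infty}$.

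With $m=\min(p,q)$, we have $D_{p,q}(s)\le Cm^{4/3}(m+s)^{-7/3}$, which gives (3). The density $D_{p,q}$ is decreasing and $D_{p,q}(0)\le C/m$. Hence (1) implies
\[
\sum_{\ell\ge1}\Big|\PP_{p,q}(\eta=\ell)-\int_{\kappa(\ell-1)}^{\kappa\ell}D_{p,q}(s)\,ds\Big|\longrightarrow0
\qquad\text{as }p,q\to\infty,
\]
and (2) follows.
\end{proof}

\begin{remark}
One may prefer to stop the interface at its first visit to $\rho^\dagger$, which is the first integer time at which $S=0$. On $\Omega_{m,j}$ this removes at most $j$ edges. By \eqref{eq:exact} and \eqref{eq:exhaust}, the number of edges removed is tight as $p,q\to\infty$. Parts (2) and (3) of Theorem~\ref{thm:eta} therefore hold with this convention too.
\end{remark}

\section{The partition function away from the critical point}\label{sec:off}

Now $\nu>1$ is arbitrary. We write $u=u_cx$ and $v=u_cy$, and regard every series in $(u,v)$ as a series in $(x,y)$. We denote by $\|f\|$ the sum of the moduli of the coefficients of $f$.

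\subsection{An algebra of double series}

Let $\cA$ be the vector space of the series $f=\sum_{p,q\ge0}f_{p,q}x^py^q$ for which $f_{p,q}/\Phi(p,q)$ has a finite limit in each of the following \emph{three regimes}: $p\to\infty$ with $q$ fixed, $q\to\infty$ with $p$ fixed, and $p,q\to\infty$. Such a ratio is necessarily bounded. By the remark following it, Theorem~\ref{thm:z} amounts to saying that $Z\in\cA$.

\begin{lemma}\label{lem:algebra}
For every $\nu>1$, the space $\cA$ is an algebra containing the polynomials. It is stable under the shifts $f_{p,q}\mapsto f_{p+i,q+j}$ with $i,j\ge0$, and under the substitutions $x=0$ and $y=0$.
\end{lemma}

\begin{proof}
For fixed $i$ and $j$, the ratio $\Phi(p+i,q+j)/\Phi(p,q)$ converges in the three regimes. So only stability under products needs a proof.

The function $\Phi$ is summable. It is comparable to
\[
\big((1+p)(1+q)\big)^{-\alpha'}(1+p+q)^{-(\alpha-\alpha')},
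\]
with the exponents of Proposition~\ref{A}. In particular, halving an argument changes it by a bounded factor. Since $(1+i+q)(1+p+j)-(1+i+j)(1+p+q)=(p-i)(q-j)$, we also have
\begin{equation}\label{eq:cross}
\frac{\Phi(i,q)\,\Phi(p,j)}{\Phi(p,q)}\le C\,\Phi(i,j)\qquad(i\le p,\ j\le q).
\end{equation}
For fixed $i,j$, the left side of \eqref{eq:cross} converges in the three regimes. Indeed, it is constant if $\nu>\nu_c$. If $\nu\le\nu_c$, it tends to $0$ in the third regime, and the first two follow from the asymptotics of $\Phi$ along rows and columns.

Let $f,g\in\cA$. Each term of $(fg)_{p,q}$ has one of the forms
\[
f_{i,j}\,g_{p-i,q-j},\qquad f_{i,q-j}\,g_{p-i,j}\qquad(i\le p/2,\ j\le q/2),
\]
up to exchanging $f$ and $g$. After division by $\Phi(p,q)$, such a term is bounded in modulus by $C\Phi(i,j)$, and it converges in the three regimes when $i,j$ are fixed. We conclude by dominated convergence.
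\end{proof}

\begin{lemma}[Division]\label{lem:div}
Let $\nu\ne\nu_c$. Suppose that $K_1,\dots,K_r\in\cA$ have no common zero on the torus $|x|=|y|=1$. If $N$ is a power series such that $\|N\|<\infty$ and $NK_i\in\cA$ for all $i$, then $N\in\cA$.
\end{lemma}

\begin{proof}
By Wiener's lemma, the functions $\overline{K_i}/\sum_j|K_j|^2$ have absolutely convergent Fourier series on the torus. Truncating these series, we find an integer $d\ge0$ and polynomials $P_i$ such that
\[
\psi=(xy)^d-\sum_iP_iK_i\quad\text{satisfies}\quad\|\psi\|<1.
\]
Both $\psi$ and $f=\sum_iP_iNK_i$ are in $\cA$, and $(xy)^dN=f+\psi N$. Iterating this identity gives
\begin{equation}\label{eq:neumann}
N_{p,q}=\sum_{n\ge1}\big(f\psi^{n-1}\big)_{p+dn,\,q+dn}.
\end{equation}
Fix $\delta\in(\|\psi\|,1)$. We claim that
\begin{equation}\label{eq:kesten}
\big|(f\psi^{n-1})_{p,q}\big|\le Cn^7\delta^n\,\Phi(p,q).
\end{equation}
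Expand the product, and let $(p_i,q_i)$ be the index in the $i$-th factor. If $\nu<\nu_c$, some factor has $1+p_i+q_i\ge(1+p+q)/n$. We bound it by $Cn^{5/2}\Phi(p,q)$ and sum freely over the other indices.

If $\nu>\nu_c$, there are $i$ and $j$ with $1+p_i\ge(1+p)/n$ and $1+q_j\ge(1+q)/n$. When $i=j$, that factor is at most $Cn^5\Phi(p,q)$. When $i\ne j$, the product of the two factors is at most $Cn^5\Phi(p,q)(1+q_i)^{-5/2}(1+p_j)^{-5/2}$. In both cases we sum freely over all indices other than $p_i$ and $q_j$. There are at most $n^2$ choices of $(i,j)$, so \eqref{eq:kesten} follows.

Each term of \eqref{eq:neumann} defines an element of $\cA$. Since $\Phi$ is non-increasing, \eqref{eq:kesten} shows that the sum converges uniformly after division by $\Phi(p,q)$. Hence $N\in\cA$.
\end{proof}

\subsection{Division in Tutte's equation}

For a word $\omega$ in $\pl$ and $\mi$, let $z(\omega)$ be the total weight of the triangulations of a polygon with boundary condition $\omega$, and let $z(\emptyset)=1$. It is invariant under cyclic shifts of $\omega$. Write the weight of an edge as $\frac{\nu+1}2+\frac{\nu-1}2\sigma\sigma'$, where $\sigma,\sigma'=\pm1$ are the spins on its sides. Summing over the internal spins gives a polynomial in the boundary spins with non-negative coefficients. Hence $z(\omega)\le z_{|\omega|}$. In particular $w_{p,q}\le w_{p+q}$, and $\|Z\|<\infty$ by Proposition~\ref{A}.

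Removing one boundary edge, as in \cite[Section 2.1]{CT20}, gives Tutte's equations
\begin{equation}\label{eq:tutte}
z(\mi\omega)=T_\pl(\omega)+\nu T_\mi(\omega),\qquad z(\pl\omega)=\nu T_\pl(\omega)+T_\mi(\omega),
\end{equation}
where, for a spin $\tau$,
\begin{equation}\label{eq:T}
T_\tau(\omega)=\mathbf 1_{\{\omega=\tau\}}+t\,z(\tau\tau\omega)+t\sum_{\omega=\omega'\omega''}z(\tau\omega')\,z(\tau\omega'').
\end{equation}
The three terms correspond to the single edge, a triangle with an internal third vertex, and a triangle with its third vertex on the boundary.

Let $\Delta f=(f-f|_{u=0})/u$, and put $N=Z_0(u)+Z_0(v)-Z(u,v)$. Then $\Delta Z=F(u)-N/u$ and $\Delta^2Z=(\Delta Z-Z_1(v))/u$, so that
\begin{align*}
\sum_{p,q\ge0}T_\pl(\pl^p\mi^q)\,u^pv^q
&=u+t\Big(\Delta^2Z+\big(\Delta Z_0(u)+Z_1(v)\big)\Delta Z-\Delta Z_0(u)\,Z_1(v)\Big)\\
&=B(u)-\frac tu\big(F(u)+Z_1(v)\big)N .
\end{align*}
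The series of $T_\mi$ is obtained by exchanging $u$ and $v$. The first equation of \eqref{eq:tutte} now becomes
\begin{equation}\label{eq:kernel}
(1-G)\,N=v\big(F(v)-B(u)-\nu B(v)\big),
\end{equation}
where
\[
G(x,y)=\frac{tv}u\big(F(u)+Z_1(v)\big)+\nu t\big(F(v)+Z_1(u)\big).
\]

The Laurent series $G$ has a probabilistic meaning. Take $\omega=\pl^p\mi^q$ and divide the first equation of \eqref{eq:tutte} by $z_{p,q+1}$. Its terms become the probabilities of the possible outcomes of the first peeling step. Consider an outcome which detaches either nothing or a polygon with a fixed boundary condition, and let $(X_1,Y_1)$ be the resulting change in the lengths of the two arcs. By Proposition~\ref{A}, its probability converges as $q\to\infty$ and then $p\to\infty$. The series $G$ is the sum of these limits multiplied by $x^{-X_1}y^{-Y_1}$; compare \cite[Table 2(b)]{CT20}. By Fatou's lemma, $G(1,1)\le1$. We need one known fact about this limit.

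\begin{cited}[{\cite[Section 1, proposition on the order parameter]{CT23}}]\label{C}
For $1<\nu<\nu_c$, the limit law of $(X_1,Y_1)$ satisfies $\mathrm E_\infty[X_1]=-\mathrm E_\infty[Y_1]>0$.
\end{cited}

\begin{proof}[Proof of Theorem~\ref{thm:z} for $\nu\ne\nu_c$]
Let $K_1=x^2y(1-G)$. By \eqref{eq:kernel}, both $K_1$ and $NK_1$ are polynomials in $x$, $y$, $Z_0(u)$, $Z_1(u)$, $Z_0(v)$ and $Z_1(v)$. They belong to $\cA$ by Proposition~\ref{A} and Lemma~\ref{lem:algebra}. It suffices to prove that $N\in\cA$.

If $G(1,1)<1$, then $K_1$ has no zero on the torus, and Lemma~\ref{lem:div} applies. This is the case when $\nu>\nu_c$. Indeed, the outcome in which a $\mi$ triangle has its third vertex at $\rho^\dagger$ is not among those counted by $G$. Its probability is $\nu t\,z_{p,1}z_{0,q+1}/z_{p,q+1}$, which has a positive iterated limit because $\alpha=\alpha'$.

It remains to treat the case where $\nu<\nu_c$ and $G(1,1)=1$. The coefficients of $G$ are non-negative, and those of $x$ and $y^{-1}$ are positive. So $(1,1)$ is the only zero of $K_1$ on the torus. Define
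\[
\nabla f=\frac{f(x,y)-f(y,x)}{x-y},\qquad K_2=\nabla K_1 .
\]
If $f=\sum f_nx^n$ and $n^{5/2}f_n$ converges, then $(\nabla f)_{p,q}=f_{p+q+1}$. Hence $\nabla f\in\cA$, since here $\Phi(p,q)=(1+p+q)^{-5/2}$. The same holds for series in $y$. By the rule $\nabla(fg)=(\nabla f)\,g+f(y,x)\nabla g$, we get $K_2\in\cA$ and $\nabla(NK_1)\in\cA$. As $N$ is symmetric, $\nabla(NK_1)=NK_2$. Finally, Proposition~\ref{C} gives
\[
K_2(1,1)=(\partial_xK_1-\partial_yK_1)(1,1)=\mathrm E_\infty[X_1]-\mathrm E_\infty[Y_1]\neq0 .
\]
So Lemma~\ref{lem:div} applies to the pair $K_1,K_2$.
\end{proof}

\section{Local convergence at any relative speed}\label{sec:local}

We now know that $Z\in\cA$ for every $\nu>1$. We shall deduce that the triangulations with a prescribed ball also have their generating series in $\cA$.

\subsection{Finite modifications of the boundary condition}

For a word $\omega$, let $Z_\omega(u,v)=\sum_{p,q\ge0}z(\omega\pl^p\mi^q)\,u^pv^q$.

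\begin{lemma}\label{lem:words}
For every word $\omega$, we have $Z_\omega\in\cA$.
\end{lemma}

\begin{proof}
We use induction on the number of letters $\mi$ in $\omega$. If there is none, $Z_\omega$ is a constant multiple of a shift of $Z$. Otherwise write $\omega=\omega_1\mi\omega_2$, and put $\tilde\omega=\omega_2\pl^p\mi^q\omega_1$. Eliminating $T_\mi$ from \eqref{eq:tutte} gives
\[
z(\omega\pl^p\mi^q)=z(\mi\tilde\omega)=\nu\,z(\pl\tilde\omega)-(\nu^2-1)\,T_\pl(\tilde\omega).
\]
Multiply by $u^pv^q$ and sum. The term $z(\pl\tilde\omega)$ gives $Z_{\omega_1\pl\omega_2}$. The first two terms of \eqref{eq:T} give a polynomial and $tZ_{\omega_1\pl\pl\omega_2}$.

In the last term of \eqref{eq:T}, the cuts of $\tilde\omega$ which lie in the block $\pl^p\mi^q$, ends included, give $t$ times
\[
Z_{\pl\omega_2}(u,0)\,Z_{\omega_1\pl}(u,v)+Z_{\pl\omega_2}(u,v)\,Z_{\omega_1\pl}(0,v)-Z_{\pl\omega_2}(u,0)\,Z_{\omega_1\pl}(0,v).
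\]
Each of the finitely many other cuts gives a constant multiple of $Z_{\omega_1'\pl\omega_2'}$, where $\omega_1'$ is a prefix of $\omega_1$ and $\omega_2'$ is a suffix of $\omega_2$. All the words that occur have fewer letters $\mi$ than $\omega$. Lemma~\ref{lem:algebra} completes the induction.
\end{proof}

\subsection{Convergence of balls}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Fix $r\ge1$ and a possible ball $\mathfrak b$ of radius $r$. Let $Z^{\mathfrak b}(u,v)$ be the generating series of the triangulations $\mathfrak t$ of $(p,q)$-gons, $p,q\ge1$, whose ball of radius $r$ is $\mathfrak b$. We claim that $Z^{\mathfrak b}\in\cA$.

Consider the union of $\mathfrak b$ and the boundary of $\mathfrak t$. Call \emph{holes} its internal faces which are not triangles of $\mathfrak b$. The triangles of $\mathfrak b$ and the external face are the faces of $\mathfrak t$ incident to a connected set of vertices, so they are connected to one another through edges. Each edge of a hole borders one of them. Hence every hole has a simple contour: otherwise a closed curve through the hole and a repeated vertex would separate these faces.

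The vertices of $\mathfrak b$ cut the boundary edges outside $\mathfrak b$ into \emph{segments}. Each segment borders one hole, and since $\mathfrak b$ is connected, no hole borders two segments. A segment has one of the three types $\pl^i$, $\mi^j$ or $\pl^i\mi^j$, with $i,j\ge1$. If we record the positions and types of the segments, but not their lengths, only finitely many configurations are possible.

Given a configuration, we recover $\mathfrak t$ by choosing the lengths of the segments and filling each hole. The filling is any triangulation of a polygon, other than the single edge, whose boundary condition is given by the spins around the hole. These choices do not alter the ball, because all vertices of the holes are at distance at least $r$ from $\rho$. A hole without a segment contributes a constant. A hole with a segment contributes, up to a polynomial, one of the series
\[
Z_\omega(u,0),\qquad Z_\omega(0,v),\qquad Z_\omega(u,v)-Z_\omega(u,0)-Z_\omega(0,v),
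\]
where $\omega$ is a fixed word read on $\mathfrak b$. Thus $Z^{\mathfrak b}$ is a polynomial in $u$, $v$ and finitely many such series. The claim follows from Lemmas~\ref{lem:algebra} and~\ref{lem:words}.

The probability of the ball $\mathfrak b$ under $\PP_{p,q}$ is $[x^py^q]Z^{\mathfrak b}/w_{p,q}$. By the claim and Theorem~\ref{thm:z}, it has a limit as $p,q\to\infty$. This limit must equal the iterated limit, which by Proposition~\ref{B} is the probability of $\mathfrak b$ under $\PP_\infty$. This proves the local convergence.

Finally, let $\nu=\nu_c$ and fix a finite sequence of peeling events. By \cite[Tables 1 and 2]{CT20}, for large $p$ and $q$, its probability under $\mathrm P_{p,q}$ equals its probability under $\mathrm P_\infty$ multiplied by $w_{p+i,q+j}/w_{p,q}$, where $(i,j)$ is the total change in the lengths of the arcs. This ratio tends to $1$ by Theorem~\ref{thm:z}.
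\end{proof}

\appendix

\section{A local large deviation estimate}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:lld}]
We may assume that $d$ is large. Let $m=\bE[\zeta]$ and $a=4d^{-1}\log d$, and let $J$ be the number of steps larger than $d/20$. On $\{\zeta\le d/20\}$ we have
\[
e^{a(\zeta-m)}\le1+a(\zeta-m)+Cd^{1/5}a^2(\zeta-m)^2 .
\]
Restricted to this event, $\zeta-m$ has a non-positive expectation and a second moment $O(d^{2/3})$. Hence
\[
\bE\big[e^{a(\zeta-m)};\,\zeta\le d/20\big]\le1+Cd^{-17/15}(\log d)^2\le1+C/d .
\]
Since $n\le d/\epsilon$, Chernoff's bound gives
\[
\bP(\Sigma_n=k,\ J=0)\le e^{-ad}(1+C/d)^n\le Cd^{-4}.
\]

Let $\mathsf p(j)=\bP(\zeta=j)\mathbf 1_{\{j>d/20\}}$, so that $\mathsf p(j)\le Cd^{-7/3}$. Then
\[
\bP(\Sigma_n=k,\ J\ge1)\le\bE[J;\,\Sigma_n=k]=n\,\bE\big[\mathsf p(k-\Sigma_{n-1})\big]\le Cnd^{-7/3},
\]
which proves the upper bound.

By the law of large numbers, $(k-\Sigma_{n-1})/d\to1$ in probability as $n\to\infty$, uniformly in $k$. Under the second hypothesis, bounded convergence thus gives $\bE[J;\,\Sigma_n=k]\sim cnd^{-7/3}$. This expectation exceeds $\bP(\Sigma_n=k,\ J\ge1)$ by at most
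\[
\bE[J(J-1);\,\Sigma_n=k]\le Cn^2d^{-4/3}d^{-7/3}=o(nd^{-7/3}),
\]
and the equivalent follows.
\end{proof}

\end{document}
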